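\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{subsec}[equation]{}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\h}{\mathsf h}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Teichm\"uller's displacement theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

We study how far a $K$-quasiconformal map of the unit ball of $\R^n$ with
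identity boundary values can move a point. We prove that Teichm\"uller's
planar bound holds in every dimension with $K$ replaced by $K^{2/n}$. In
particular $|f(x)-x|\le\frac2n\log K$. As $n\to\infty$, the largest hyperbolic
displacement is $(\frac\pi2+o(1))(K^{1/n}-K^{-1/n})$, uniformly in $K$. In terms
of the linear dilatation $H$, the largest displacement grows like $H^{(n-1)/n}$,
which disproves a conjecture of Anderson and Vamanamurthy.

\section{Introduction}

Let $G$ be the unit ball $B^n$ or the upper half-space $\R^n_+$, and let $\rho$
be its hyperbolic metric. We write $Id_K(\partial G)$ for the set of
$K$-quasiconformal maps of $\overline{\R^n}$ that fix every point outside $G$.
If $\lambda_1\ge\dots\ge\lambda_n$ are the singular values of $f'(x)$ and $J$ is
their product, put
$$
K_O(x)=\lambda_1^n/J,\qquad K_I(x)=J/\lambda_n^n,\qquad H(x)=\lambda_1/\lambda_n .
$$
As in \cite{va}, $f$ is $K$-quasiconformal when $K_O(x),K_I(x)\le K$ a.e. Let
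$$
D_n(K)=\sup\{\rho(x,f(x)):\ f\in Id_K(\partial B^n),\ x\in B^n\}.
$$

\begin{problem}\label{prob}
Find $D_n(K)$. Does it tend to $0$ when $K$ is fixed and $n\to\infty$?
\end{problem}

The planar case is due to Teichm\"uller \cite{te} and Krzy\.z \cite{kr}. Let
$\K$ be the complete elliptic integral of the first kind, $r'=\sqrt{1-r^2}$,
$\mu(r)=\frac\pi2\K(r')/\K(r)$, and
$$
\Theta(L)=2\artanh\mu^{-1}\Big(\log\frac{L+1}{L-1}\Big)\quad(L>1),\qquad\Theta(1)=0 .
$$
Then $D_2(K)=\Theta(\sqrt K)$. For general $n$, Manojlovi\'c and Vuorinen
\cite{ma,mv} proved
\begin{equation}\label{old}
D_n(K)\le\log\frac{1-a}{a},\qquad a=\varphi_{1/K,n}(1/\sqrt2)^2,
\end{equation}
where $\varphi_{K,n}$ is the distortion function of the quasiconformal Schwarz
lemma. They deduced that $|f(x)-x|\le\frac92(K-1)$ for $K\le17$, and they asked
the second question in Problem \ref{prob}. Vuorinen and Zhang \cite{vz} obtained
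\eqref{old} with $a=\varphi_{1/K,n}(1/2)$. Both bounds grow at least like
$K^{1/(n-1)}$. The order $K^{1/n}$, with a constant depending on $n$, is in
\cite{vu}. Recently Bian and Cui \cite{bc} proved quasisymmetry estimates that
depend only on $K^{1/(n-1)}$; see Remark \ref{rembc}.

Our first result extends Teichm\"uller's bound to space. It needs only the
dilatation
$$
K_*(f)=\esssup_x\tfrac12\big(K_O(x)+K_I(x)\big)\le K .
$$

\begin{theorem}\label{thmA}
If $n\ge2$ and $f\in Id_K(\partial B^n)$, then for every $x\in B^n$
$$
\rho(x,f(x))\le\Theta\big(K_*(f)^{1/n}\big)\le\Theta(K^{1/n}).
$$
\end{theorem}

\begin{corollary}\label{cor}
For all $n\ge2$, $K\ge1$, $f\in Id_K(\partial B^n)$ and $x\in B^n$,
$$
|f(x)-x|\le\frac2n\log K,\qquad
\rho(x,f(x))\le\frac{\pi^2}4\big(K^{1/n}-K^{-1/n}\big).
$$
\end{corollary}

The next theorem shows that Theorem \ref{thmA} is always within a factor
$\pi/2$ of the truth. It also solves Problem \ref{prob} asymptotically, with
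the exact constant and uniformly in $K$.

\begin{theorem}\label{thmB}
There is an absolute constant $C$ such that for all $n\ge3$ and $K>1$
$$
1\le\frac{D_n(K)}{\frac\pi2\,(K^{1/n}-K^{-1/n})}
\le\min\Big\{\frac\pi2,\ 1+C\Big(\frac{\log n}n\Big)^{4/3}\Big\}.
$$
In particular, $nD_n(K)\to\pi\log K$ as $n\to\infty$.
\end{theorem}

Anderson and Vamanamurthy \cite{av} worked with the linear dilatation $H(f)$.
They proved the planar bound $\Theta(\sqrt{H(f)})$ in $B^n$ under a symmetry
assumption, and conjectured that the assumption is superfluous (see
\cite[Section 1]{mv}). We take $H(f)=\esssup H(x)$, which in the plane equals
the maximal dilatation. Let $D_n^*(H)$ be defined like $D_n(K)$, with the
constraint $H(f)\le H$.

\begin{theorem}\label{thmC}
Let $n\ge3$. For all $H\ge1$,
$$
D_n^*(H)\le\Theta\Big(\Big(\frac{H+H^{n-1}}2\Big)^{1/n}\Big)\le\frac{\pi^2}4H^{(n-1)/n}.
$$
There is $c_n>0$ such that $D_n^*(H)\ge c_nH^{(n-1)/n}$ for all large $H$.
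\end{theorem}

Since $\Theta(\sqrt H)\le\frac{\pi^2}4\sqrt H$, the conjecture is false in every
dimension $n\ge3$. By the upper bound it is true to first order as $H\to1$.

The upper bounds come from Teichm\"uller's length--area method. We rotate one
family of curves in the domain and another in the image, and symmetrize inside
the resulting hypersurfaces. This gives differential inequalities in two
variables. The use of isoperimetry in distortion theory is classical; for a
recent version with one family of spheres see \cite{bc}.

From now on $n\ge3$. We write $d\theta^2$ for the metric of a unit sphere and
$\omega_k$ for the area of $S^k$.

\section{An isoperimetric inequality}

Consider an $m$-dimensional ball $M=\{0\le s<\ell\}$, $m\ge2$, with the metric
$ds^2+w(s)^2d\theta^2$, where $w$ is smooth on $(0,\ell)$ and
\begin{equation}\label{warp}
w(0+)=0,\qquad 0<w'<1,\qquad w'^2-ww''\le1 .
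\end{equation}
The centre may be a conical point, and it is ignored in computing perimeters.

For star-shaped sets the following inequality was proved under related
hypotheses by Guan, Li and Wang \cite{glw}. We need it for arbitrary sets.
Step 3 of the proof is Brendle's argument for the Heintze--Karcher inequality
\cite{br}, applied to a different weight.

\begin{lemma}\label{iso}
If $E$ is relatively compact in $M$ and has the same volume as
$E_0=\{s<s_0\}$, where $0<s_0<\ell$, then the perimeter of $E$ is at least
$P_0=\omega_{m-1}w(s_0)^{m-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of metrics.} Introduce $x\in\R^m$ with
$|x|=\exp\int ds/w$, and put $\sigma=|x|^2$. The metric becomes
$|dx|^2/y(\sigma)^2$ with $y=|x|/w$. The tangent line of $y$ at $\sigma=\tau$ is
$A+B\sigma$, where
$$
A=\frac{|x|(1+w')}{2w},\qquad B=\frac{1-w'}{2|x|w}
$$
are evaluated at $|x|^2=\tau$. With $q=1-w'^2+ww''\ge0$ we have
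$$
\frac{dB}{ds}=-\frac{q}{2|x|w^2},\qquad
\frac{d(4AB)}{ds}=-\frac{2w'q}{w^3},\qquad A>B\tau>0 .
$$
So $y$ is concave. The metric $|dx|^2/(A+B\sigma)^2$ is that of a round sphere
whose curvature $4AB$ does not increase with $\tau$, and $\{\sigma<\tau\}$ is
smaller than a hemisphere of it.

Write $E_0=\{\sigma<\tau_0\}$, and replace $y$ on $[0,\tau_0]$ by its tangent at
$\tau_0$. This can only decrease the metric, and only in $E_0$. Hence the
perimeter of $E$ does not increase, and the new volume of $E$ is at least the
new volume $v_0$ of $E_0$. Intersecting $E$ with a centred ball does not
increase its perimeter, because the unit radial field has nonnegative
divergence. We may therefore assume that $E$ has volume $v_0$.

Choose $\tau_1>\tau_0$ with $E\Subset\{\sigma<\tau_1\}\Subset M$. For
$\tau\in[\tau_0,\tau_1]$ let $y_\tau$ equal the modified $y$ on $[0,\tau]$ and
its tangent at $\tau$ on $[\tau,\infty)$. Then $g_\tau=|dx|^2/y_\tau^2$ is a
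$C^1$ metric on $S^m=\R^m\cup\{\infty\}$, and $g_{\tau_0}$ is round. Let
$V_\tau$ and $P_\tau$ denote its volume and perimeter.

\emph{Step 2: variation of the metric.} Fix $\e>0$. By compactness in $BV$,
there is a pair $(\tau,Z)$ minimizing $P_\tau(Z)+\e\tau$ subject to
$\tau\in[\tau_0,\tau_1]$ and $V_\tau(Z)=v_0$. We claim that $\tau=\tau_0$. The
isoperimetric inequality on the round sphere then gives
$P_{\tau_1}(E)+\e\tau_1\ge P_0+\e\tau_0$, and the lemma follows as $\e\to0$.

Suppose that $\tau>\tau_0$. Put $\Omega=\{\tau<\sigma\le\infty\}$,
$\chi=(\sigma-\tau)_+/y_\tau$ and $b=-y''(\tau)\ge0$. As $\delta\downarrow0$,
$$
y_{\tau-\delta}/y_\tau=1+\delta b\chi+o(\delta)
$$
uniformly on $S^m$. Therefore
\begin{align*}
V_{\tau-\delta}(Z)&=v_0-m\delta b\int_Z\chi+o(\delta),\\
P_{\tau-\delta}(Z)&=P_\tau(Z)-(m-1)\delta b\int_{\partial Z}\chi+o(\delta).
\end{align*}
It suffices to restore the volume $v_0$ with a resulting perimeter at most
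$P_\tau(Z)+o(\delta)$, for this contradicts minimality.

If $Z\cap\Omega$ is a null set, the volume is off by $o(\delta)$. The flow of
any smooth field with nonzero flux through $\partial Z$ restores it at the cost
$o(\delta)$.

Otherwise $\partial Z$ meets $\Omega$. Indeed, $\Omega$ contains a hemisphere of
a sphere at least as large as $(S^m,g_{\tau_0})$, so $V_\tau(\Omega)>v_0$. The
set $Z$ is isoperimetric and the metric is smooth in $\Omega$, so the standard
regularity theory applies there (see \cite{mo}). We may take $Z\cap\Omega$ open.
Off a closed set of area zero, $\partial Z\cap\Omega$ is smooth and has constant
mean curvature $\h$, the average of the principal curvatures for the outer
normal $\nu$. A boundary point touched by a ball contained in $Z$ is regular,
since its tangent cone lies in a half-space. Restoring the volume near a regular
point costs $(m-1)\h\cdot m\delta b\int_Z\chi+o(\delta)$. It remains to prove
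\begin{equation}\label{hk}
\int_{\partial Z}\chi\ \ge\ m\h\int_Z\chi .
\end{equation}

\emph{Step 3: proof of \eqref{hk}.} We may assume $\h>0$. On the round cap
$\Omega$, the function $\chi$ is the constant $\chi_0=(A-B\tau)/(2AB)>0$ plus a
multiple of the height function $(B\sigma-A)/(A+B\sigma)$. Hence
$\nabla^2\chi=-4AB(\chi-\chi_0)g_\tau$, and for every unit vector $\nu$
\begin{equation}\label{static}
\Delta\chi-\nabla^2\chi(\nu,\nu)+\chi\operatorname{Ric}(\nu,\nu)=4AB(m-1)\chi_0>0 .
\end{equation}
The metric $\chi^{-2}g_\tau=|dx|^2/(\sigma-\tau)^2$ is complete on $\Omega$.
Thus each point of $Z\cap\Omega$ is reached by a geodesic of this metric that
minimizes the distance from $\partial Z\cap\Omega$. Such a geodesic starts
normally at a regular point.

Along these geodesics, before the first focal point, the parallel hypersurfaces
$\Sigma$ move with velocity $-\chi\nu$. Let $\mathcal A$, $\h$ and $\mathrm{II}$
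be their area element, mean curvature and second fundamental form in $g_\tau$.
Then $\dot\chi=-\chi\partial_\nu\chi$ and
$\dot{\mathcal A}=-(m-1)\chi\h\mathcal A$. By \eqref{static},
$$
(m-1)\dot\h=\Delta_\Sigma\chi+\big(|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu)\big)\chi
\ge(m-1)\big(\h^2\chi-\h\,\partial_\nu\chi\big).
$$
So $\h$ stays positive, $\frac d{dt}(\chi/\h)\le-\chi^2$, and
$\frac d{dt}(\chi\mathcal A/\h)\le-m\chi^2\mathcal A$. The volume element is
$\chi\mathcal A\,dt$. Integration in $t$ and over $\partial Z\cap\Omega$ gives
\eqref{hk}.
\end{proof}

\section{Symmetrization in two families of level sets}

Fix an axis of symmetry of $G$ and a number $\Lambda>0$. We call a continuous,
rotationally symmetric function $u:G\to\R$ \emph{admissible} if the following
hold.
\begin{enumerate}
\item On $\{0<u<\Lambda\}$ it is locally Lipschitz and, off the axis, smooth
with $\nabla u\ne0$.
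\item In the metric $g_u=|\nabla u|^2|dx|^2$ the level sets $\{u=c\}$,
$0<c<\Lambda$, are balls as in \eqref{warp}, centred on the axis, and their
volumes are bounded.
\end{enumerate}
Note that the gradient of $u$ has length one in $g_u$.

Let $u_1,u_2$ be admissible and let $f\in Id_K(\partial G)$. Suppose that for all
$(c_1,c_2)$ in an open set $\Delta\subset(0,\Lambda)^2$ the sets
$$
E_1=\{u_1=c_1,\ u_2\circ f<c_2\},\qquad E_2=\{u_2=c_2,\ u_1\circ f^{-1}<c_1\}
$$
are nonempty and relatively compact in their level sets. Let $s_j(c_1,c_2)$ be
the radius of the centred ball in $\{u_j=c_j\}$ with the same volume as $E_j$,
and let $W_j$ be the value of $w$ at that radius. Then $s_1$ is nondecreasing in
$c_2$, and $s_2$ is nondecreasing in $c_1$. Put
$$
a_1=\frac{W_2}{W_1}\,\frac{\partial s_1}{\partial c_2},\qquad
a_2=\frac{W_1}{W_2}\,\frac{\partial s_2}{\partial c_1}.
$$

\begin{lemma}\label{key}
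Almost everywhere in $\Delta$,
$$
Ka_1^{n-1}a_2\ge1,\qquad Ka_1a_2^{n-1}\ge1,\qquad K_*(f)^{2/n}a_1a_2\ge1 .
$$
\end{lemma}

\begin{proof}
Use $g_{u_1}$ in the domain and $g_{u_2}$ in the image. This does not change
the dilatations. Let $V_1,V_2$ be the volumes and $J$ the Jacobian of $f$ in
these metrics. For an open square $R\Subset\Delta$ with sides parallel to the
axes, put
$$
U=(u_1,u_2\circ f)^{-1}(R),\qquad \nu_1(R)=V_1(U),\qquad
\nu_2(R)=V_2(fU)=\int_UJ\,dV_1 .
$$
Truncate $u_2\circ f$ to the second side of $R$. On almost every level set of
$u_1$ this is a Sobolev function, with gradient at most
$\|f'\|=(K_OJ)^{1/n}$. We apply Lemma \ref{iso} to $E_1$, then the coarea formula
inside the level set, and then the coarea formula for $u_1$. This gives
$$
I_1:=\omega_{n-2}\int_RW_1^{n-2}\le\int_UK_O^{1/n}J^{1/n}\,dV_1 .
$$
The same argument for $f^{-1}$, followed by a change of variables, gives
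$$
I_2:=\omega_{n-2}\int_RW_2^{n-2}\le\int_UK_I^{1/n}J^{1-1/n}\,dV_1 .
$$
Let $k_O$ and $k_I$ be the $V_1$-averages of $K_O(x)$ and $K_I(x)$ over $U$. By
H\"older's inequality,
\begin{equation}\label{holder}
I_1^n\le k_O\,\nu_1(R)^{n-1}\nu_2(R),\qquad I_2^n\le k_I\,\nu_1(R)\,\nu_2(R)^{n-1}.
\end{equation}
Here $k_O,k_I\le K$ and $k_Ok_I\le\frac14(k_O+k_I)^2\le K_*(f)^2$.

Let $v_1(c_1,c_2)$ be the volume of $E_1$. The measure $\nu_1$ is the integral
over $c_1$ of the Stieltjes measures of $v_1(c_1,\cdot)$. Its absolutely
continuous part therefore has the density
$\partial v_1/\partial c_2=\omega_{n-2}W_1^{n-2}\,\partial s_1/\partial c_2$. The
analogous formula holds for $\nu_2$. Now shrink $R$ to a point in the two
inequalities \eqref{holder} and in their product. Lebesgue's differentiation
theorem gives the three assertions.
\end{proof}

\section{Teichm\"uller's bound in space}

We use Teichm\"uller's ellipse. The formulas for elliptic functions can be
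found in \cite{ww}. Fix $r\in(0,1)$, and put $\K=\K(r)$ and $h=\mu(r)/2$. The map
$\xi+i\eta=\sin(\alpha+i\beta)$ takes the rectangle $0<\alpha<\pi/2$,
$0<\beta<b$ onto the quarter ellipse $Q_b$ with semiaxes $\cosh b$ and
$\sinh b$. Define
$$
F(\xi+i\eta)=r\sn^2(t,r),\qquad t=\frac{2\K}\pi(\alpha+i\beta).
$$
Then $F$ maps $Q_{2h}$ conformally onto the upper half-plane and $Q_h$ onto the
upper half of the unit disk. It takes $i\sinh h,\,0,\,1,\,\cosh h$ to
$-1,\,0,\,r,\,1$. For $x=(x_1,x')\in\overline B^n$ let
$$
u(x)=\operatorname{Re}F^{-1}(x_1+i|x'|).
$$

\begin{lemma}\label{ell}
The function $u$ is admissible with $\Lambda=\cosh h$. The radius $\ell(c)$ of
$\{u=c\}$ is the length of the chord $\xi=c$ of $Q_h$.
\end{lemma}

\begin{proof}
We have $g_u=d\xi^2+d\eta^2+w^2d\theta^2$ with $w=\operatorname{Im}F/|F'|$, so we
must check \eqref{warp} for $\eta\mapsto w(c,\eta)$. The function $1/w$ is the
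hyperbolic density of $Q_{2h}$. In a convex plane domain the reciprocal of the
hyperbolic density is concave \cite{km}. Liouville's equation
$|\nabla w|^2-w\Delta w=1$ therefore gives
$$
1-w_\eta^2+ww_{\eta\eta}=w_\xi^2-ww_{\xi\xi}\ge0 .
$$
At $\eta=0$ we have $w=0$ and $w_\eta=1$. Since $w(c,\cdot)$ is concave, real
analytic, and vanishes at both ends of the chord of $Q_{2h}$, it follows that
$w_\eta<1$ for $\eta>0$. By concavity, it remains to show that $w(c,\cdot)$ is
strictly increasing in $Q_h$.

The function $F$ is a real M\"obius transform of a Weierstrass function
$\wp(t)=\ns^2(t,r)+\text{const}$. The addition formula gives
$|\wp'(t)|^2/(\operatorname{Im}\wp(t))^2=4\wp(t+\bar t)-4\wp(t-\bar t)$, and hence
$$
\frac1{w^2}=\Big(\frac{4\K}\pi\Big)^2\,
\frac{\ns^2(4\K\alpha/\pi,r)+\cs^2(4\K\beta/\pi,r')}{\cosh^2\beta-\sin^2\alpha}.
$$
On the chord, $\sin\alpha\cosh\beta=c$, so the last fraction equals
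\begin{equation}\label{frac}
\frac{\big(\sin\alpha\,\ns(4\K\alpha/\pi,r)\big)^2+\sin^2\alpha\,\cs^2(4\K\beta/\pi,r')}
{c^2-\sin^4\alpha}.
\end{equation}
As $\eta$ increases, $\beta$ increases and $\alpha$ decreases. The factor $\cs^2$
decreases, because $4\K\beta/\pi<\K(r')$ for $\beta<h$.

Finally, $\sin\alpha\,\ns(4\K\alpha/\pi,r)$ is increasing in $\alpha$. This is
clear on $[\pi/4,\pi/2)$. On $(0,\pi/4]$ it follows from the product formula
$$
\frac{\sn(4\K\alpha/\pi,r)}{\sin\alpha}=\text{const}\cdot\cos\alpha
\prod_{j\ge1}\frac{1-2q^{2j}\cos4\alpha+q^{4j}}{1-2q^{2j-1}\cos4\alpha+q^{4j-2}},
\qquad q=e^{-4h},
$$
in which every factor decreases. Thus \eqref{frac} is strictly decreasing in
$\eta$.
\end{proof}

\begin{subsec}{\bf Proof of Theorem \ref{thmA}.}
The case $n=2$ is Teichm\"uller's theorem. Let $n\ge3$. After a M\"obius
conjugation we may assume $x=0$ and $f(0)=re_1$ with $0<r<1$. Let $\iota$ be the
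inversion that preserves $B^n$ and interchanges $0$ and $re_1$. Put $u_1=u$ and
$u_2=u\circ\iota$. Both functions are admissible, with the same radii $\ell$.

In the meridian half-plane, $\iota$ is $z\mapsto(r-\bar z)/(1-r\bar z)$. Since
$\sn(\K-t)=\operatorname{cn}t/\operatorname{dn}t$, it corresponds to the
reflection $\alpha\mapsto\pi/2-\alpha$. On $\partial B^n$ we thus have
$u_1=\sin\alpha\cosh h$ and $u_2=\cos\alpha\cosh h$. Let
$$
\Delta=\{c_1>0,\ c_2>0,\ c_1^2+c_2^2<\cosh^2h\},
$$
and take $(c_1,c_2)\in\Delta$. On the rim of $\{u_1=c_1\}$ we have
$u_2\circ f=u_2>c_2$, so $E_1$ is relatively compact. On the arc
$f^{-1}[re_1,e_1]$ the function $u_2\circ f$ vanishes, while $u_1$ runs from $0$
to $\cosh h$. So $E_1\ne\emptyset$. The same holds for $E_2$, by means of the arc
$f[-e_1,0]$.

By Lemma \ref{key} and the Cauchy--Schwarz inequality,
$$
|\Delta|\le K_*(f)^{1/n}
\Big(\int_\Delta\frac{\partial s_1}{\partial c_2}\int_\Delta\frac{\partial s_2}{\partial c_1}\Big)^{1/2}
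\le K_*(f)^{1/n}\int_0^{\cosh h}\ell(c)\,dc .
$$
The left side is $\frac\pi4\cosh^2h$, and the last integral is
$|Q_h|=\frac\pi4\cosh h\sinh h$. Hence $L=K_*(f)^{1/n}$ satisfies $L\ge\coth h$,
that is, $\mu(r)\ge\log\frac{L+1}{L-1}$. \qed
\end{subsec}

\begin{subsec}{\bf Proof of Corollary \ref{cor}.}
Let $L=K^{1/n}>1$, $y=\log\frac{L+1}{L-1}$, $r=\mu^{-1}(y)$ and
$\Theta=\Theta(L)$. By Landen's transformation the number
$\tanh^2(\Theta/4)=(1-r')/(1+r')$ equals $\mu^{-1}(2y)$, which is less than
$4e^{-2y}$. Since $|x-z|\le2\tanh(\rho(x,z)/4)$ in $B^n$ (see \cite{mv}),
$$
|f(x)-x|\le4e^{-y}=4\,\frac{L-1}{L+1}\le2\log L .
$$
Jacobi's product for the complementary modulus, applied to $2\sqrt r/(1+r)$, is
$$
e^{-\Theta}=\frac{1-r}{1+r}=\prod_{j\ \mathrm{odd}}\Big(\frac{1-e^{-jy}}{1+e^{-jy}}\Big)^4 .
$$
Expanding the logarithms and summing over $j$, we get
$$
\Theta=4\sum_{k\ \mathrm{odd}}\frac1{k\sinh ky}\le\frac{\pi^2}{2\sinh y}
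=\frac{\pi^2}4\Big(L-\frac1L\Big).
$$
This proves the second inequality. \qed
\end{subsec}

\section{The sharp bound in high dimensions}

By M\"obius invariance we may work in $\R^n_+$. Let $t=\log|x|$, and let
$\phi\in[0,\pi/2)$ be the angle between $x$ and $e_n$. Then
$$
|dx|^2/|x|^2=dt^2+d\phi^2+\sin^2\phi\,d\theta^2 .
$$
For $L>1$ consider the shear
\begin{equation}\label{shear}
f_L(x)=\exp\big((L-1/L)(\pi/2-\phi)\big)\,x,
\end{equation}
extended by the identity outside $\R^n_+$. In the above metric its singular
values are $L,1,\dots,1,1/L$, so $f_L\in Id_{L^n}(\partial\R^n_+)$. Consequently
\begin{equation}\label{lower}
D_n(L^n)\ge\rho(e_n,f_L(e_n))=\frac\pi2\Big(L-\frac1L\Big).
\end{equation}

We shall compare an arbitrary map with this shear by integrating the first two
inequalities of Lemma \ref{key} against suitable weights. On the triangle
$S=\{X>0,\ Y>0,\ X+Y<\pi/2\}$ write $\psi=X+Y$, and define
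$$
\mathcal Tm(X,Y)=\frac1{\sin\psi}\int_0^Ym(X,Z)\cos(X+Z)\,dZ .
$$
In this section $C$ denotes absolute constants.

\begin{lemma}\label{weights}
There is a positive continuous function $m_1$ on $S$ such that, with
$m_2(X,Y)=m_1(Y,X)$ and $g=\mathcal Tm_2$,
$$
\frac1{3\sin\psi}\le m_1+m_2\le\frac1{\sin\psi},\qquad
\frac1n\le\frac{m_1}{m_1+m_2}\le1-\frac1n,
$$
and $\mathcal E=m_1\log(m_1/g)-m_1+g$ satisfies
$\int_S\mathcal E\le Cn^{-2}\log^2n$.
\end{lemma}

\begin{proof}
Let $j=\sum_{k\ge0}(-XY)^k/k!^2$, the Bessel function $J_0(2\sqrt{XY})$. Then
$j_{XY}=-j$, and $\frac13\le1-XY\le j\le1$ on $S$. Put
$$
p_1=\frac{\mathcal Tj}{\sin\psi},\qquad p_2(X,Y)=p_1(Y,X).
$$
The function $(p_1+p_2)\sin^2\psi-j\sin\psi$ vanishes on both axes, and its mixed
second derivative is $-(j+j_{XY})\sin\psi=0$. Hence $p_1+p_2=j/\sin\psi$. It
follows that
$$
(p_1\sin\psi)_Y=\Big(\frac j{\sin\psi}-p_1\Big)\cos\psi=p_2\cos\psi,
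$$
that is, $\mathcal Tp_2=p_1$.

Let $m_1=(1-\frac1n)p_1+\frac1np_2$. The two pointwise assertions are clear, and
$g=(1-\frac1n)p_1+\frac1n\mathcal Tp_1$. With $z=Y/\psi\in(0,1)$ we have
$$
p_1\ge\frac{z\cos\psi}{3\sin\psi},\qquad
\sin\psi\;\mathcal Tp_1\le\log\frac{\sin\psi}{\sin X}\le\log\frac1{1-z}.
$$
For $\frac12\le\gamma<1$ we use $\log(1+v)\le v^\gamma/\gamma$, $v\ge0$, to get
$$
\mathcal E\le(m_1-g)\log\frac{m_1}g\le\frac{2|m_1-g|^{1+\gamma}}{\min\{m_1,g\}^\gamma}
\le\frac{C}{n^{1+\gamma}}\,\frac{(1-\log(1-z))^2}{(z\cos\psi)^\gamma\sin\psi}.
$$
Since $dX\,dY=\psi\,d\psi\,dz$, this yields
$\int_S\mathcal E\le Cn^{-1-\gamma}(1-\gamma)^{-2}$. Choose
$\gamma=1-1/(2\log n)$.
\end{proof}

\begin{lemma}\label{additive}
For $L>1$,
$$
D_n(L^n)\le\frac\pi2\Big(L-\frac1L\Big)+C\,\frac{\log^2n}{n^2}\Big(L+\frac1L\Big).
$$
\end{lemma}

\begin{proof}
Let $f\in Id_{L^n}(\partial\R^n_+)$. After a M\"obius conjugation, the point
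under consideration is $e_n$ and $f(e_n)=e^de_n$, where $d\ge0$ is its
displacement. Put
$$
u_1=t+\phi/L,\qquad u_2=d-t+\phi/L,\qquad\Lambda=d+\pi/L .
$$
On the level sets of either function we have $s=(1+L^{-2})\phi$ and
$w=(1+L^{-2})^{1/2}\sin\phi$. Thus \eqref{warp} holds, and both functions are
admissible.

Let $\Delta=\{c_1>0,\ c_2>0,\ c_1+c_2<\Lambda\}$. The sets $E_j$ are relatively
compact, because $u_1+u_2=\Lambda$ for $\phi=\pi/2$. They are nonempty for all
$c_1,c_2>0$. Indeed, on the arc $f^{-1}[e^de_n,\infty)$ we have $u_2\circ f\le0$,
while $u_1$ runs from $0$ to $\infty$. The arc $f(0,e_n]$ serves for $E_2$.

Write $s_j=(1+L^{-2})\phi_j$ and $\alpha_j=\log\cot(\phi_j/2)>0$, so that
$\cosh\alpha_j=1/\sin\phi_j$. For small $\delta>0$ regard these as functions on
$S$ by setting
$$
(c_1,c_2)=(\delta,\delta)+\tfrac2\pi(\Lambda-2\delta)(X,Y),\qquad
\kappa=\frac{2(\Lambda-2\delta)}{\pi(L+1/L)}.
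$$
The volume of $E_1$ at $c_2=\delta$ is a positive, lower semicontinuous function
of $c_1\in[\delta,\Lambda-\delta]$. Hence $\alpha_1$ is bounded on $S$, and so is
$\alpha_2$. Put $r_1=-\sin\psi\,\partial_Y\alpha_1$ and
$r_2=-\sin\psi\,\partial_X\alpha_2$. Then
$$
La_1=\frac{r_1}{\kappa\sin\psi\cosh\alpha_2},\qquad
La_2=\frac{r_2}{\kappa\sin\psi\cosh\alpha_1}.
$$

By Lemmas \ref{key} and \ref{weights}, $m_1\log(La_1)+m_2\log(La_2)\ge0$ a.e.
Let $\alpha_0=\log\cot(\psi/2)$. Convexity of $\log\cosh$ gives
$\log(\sin\psi\cosh\alpha_j)\ge(\alpha_j-\alpha_0)\cos\psi$. Therefore
\begin{equation}\label{pointwise}
\begin{aligned}
(m_1+m_2)\log\kappa\le{}&\big[m_1\log r_1-m_2(\alpha_1-\alpha_0)\cos\psi\big]\\
&+\big[m_2\log r_2-m_1(\alpha_2-\alpha_0)\cos\psi\big].
\end{aligned}
\end{equation}
As $\alpha_1$ is positive and nonincreasing in $Y$,
$$
(\alpha_1-\alpha_0)(X,Y)\ge\int_Y^{\pi/2-X}\frac{r_1(X,Z)-1}{\sin(X+Z)}\,dZ .
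$$
By Fubini's theorem,
$$
\int_Sm_2(\alpha_1-\alpha_0)\cos\psi\ge\int_Sg\,(r_1-1),
$$
and these integrals are finite because $\alpha_1$ is bounded. Also
$m_1\log r_1\le g(r_1-1)+\mathcal E$, by $\log v\le v-1$ with $v=gr_1/m_1$. So the
integral of the first bracket in \eqref{pointwise} is at most
$\int_S\mathcal E$. By symmetry, so is the integral of the second.

Since $\int_S(m_1+m_2)\ge\pi/6$, we obtain $\kappa\le1+Cn^{-2}\log^2n$. Letting
$\delta\to0$ and using $d=\Lambda-\pi/L$ completes the proof.
\end{proof}

\begin{subsec}{\bf Proof of Theorem \ref{thmB}.}
The lower bound is \eqref{lower}, and the upper bound $\pi/2$ is Corollary
\ref{cor}.

If $f\in Id_K(\partial\R^n_+)$ and $f(e_n)=e^de_n$, then
$x\mapsto e^{kd}f(e^{-kd}x)$ belongs to the same class and takes $e^{kd}e_n$ to
$e^{(k+1)d}e_n$. Composing these maps for $k=0,\dots,N-1$ shows that
\begin{equation}\label{super}
N\,D_n(K)\le D_n(K^N).
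\end{equation}

Put $\lambda=\frac1n\log K$ and $\lambda_0=(n^{-1}\log n)^{2/3}<1$. If
$\lambda\ge\lambda_0$, Lemma \ref{additive} gives
$$
\frac{D_n(K)}{\pi\sinh\lambda}\le1+C\lambda_0^3\coth\lambda_0\le1+C\lambda_0^2 .
$$
If $\lambda<\lambda_0$, choose $N$ with $\lambda_0\le N\lambda\le2\lambda_0$. By
\eqref{super} and the previous case,
$$
\frac{D_n(K)}{\pi\sinh\lambda}\le(1+C\lambda_0^2)\,\frac{\sinh N\lambda}{N\lambda}
\le1+C\lambda_0^2 .
$$
This is the remaining upper bound. \qed
\end{subsec}

\begin{remark}\label{rembc}
The quasisymmetry theorem of \cite{bc} implies that $D_n(2^{n-1})$ is bounded
independently of $n$. Together with \eqref{super}, this gives another proof that
$D_n(K)=O(1/n)$ for fixed $K$, though not the constants of Theorems \ref{thmA}
and \ref{thmB}.
\end{remark}

\section{The linear dilatation}

Iwaniec \cite{iw} discovered that the linear dilatation is not rank-one convex
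for $n\ge3$, so that fine oscillations can decrease it; see also \cite{hm}. The
expression $\frac12(H+H^{n-1})$ occurs in the bound of Gehring and Iwaniec
\cite{gi} for the linear dilatation of a limit map. We show that for the shear
\eqref{shear}, oscillations decrease the linear dilatation by a power.

We say that a matrix \emph{splits} into $A_+$ and $A_-$ if it is their midpoint
and $A_+-A_-$ has rank one. The constants implicit in $\asymp$ depend only on
$n$.

\begin{lemma}\label{split}
Let $M\ge1$ and $L=M^{n-1}$. A matrix with positive determinant and singular
values $L,1,\dots,1,1/L$ can be reduced by finitely many splittings to matrices
with the same determinant and linear dilatation less than $C_nM^n$.
\end{lemma}

\begin{proof}
Say that a matrix has type $(j,k)$, where $j+k\le n-2$, if its singular values
are comparable to
$$
M^{n-1-j},\quad M\ (j\text{ times}),\quad 1\ (n-2-j-k\text{ times}),\quad
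M^{-1}\ (k\text{ times}),\quad M^{-(n-1-k)}.
$$
We start with type $(0,0)$. If $j+k=n-2$, the linear dilatation is $\asymp M^n$.
So it suffices to split a matrix of type $(j,k)$ with $j+k\le n-3$ into matrices
of types $(j+1,k)$ and $(j,k+1)$.

After rotations, we need only split a block $A=\operatorname{diag}(p,b,1/q)$ with
$p\asymp M^{n-1-j}$, $b\asymp1$ and $q\asymp M^{n-1-k}$. Both exponents are at
least $2$. The matrix
$$
N=\begin{pmatrix}-1&-M^{-1}&-M^{-2}\\2M&2&2M^{-1}\\-M^2&-M&-1\end{pmatrix}
$$
has rank one, and $N^2=0$. Put $A_\pm=A(I\pm N)$. Then $\det A_\pm=\det A$ and
$A_\pm^{-1}=(I\mp N)A^{-1}$. Inspection of the entries gives
$$
\|A_+\|\asymp p/M,\quad\|A_+^{-1}\|\asymp q,\qquad
\|A_-\|\asymp p,\quad\|A_-^{-1}\|\asymp q/M .
$$
The singular values of $A_+$ and $A_-$ are thus comparable to $(p/M,M,1/q)$ and
$(p,1/M,M/q)$, as required.
\end{proof}

We use the following theorem of M\"uller and \v Sver\'ak \cite[Theorem 3.1]{ms}.
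Let $\mathcal O$ be an open set of matrices and $\mathcal O^{rc}$ its rank-one
convex hull. This hull is open, and it contains every matrix that reduces by
splittings to matrices in $\mathcal O$. Suppose that a piecewise affine Lipschitz
map on a bounded open set has its derivative in a compact subset of
$\mathcal O^{rc}$. Then it can be approximated, to within any positive continuous
error function, by a Lipschitz map with derivative in $\mathcal O$ a.e.

\begin{subsec}{\bf Proof of Theorem \ref{thmC}.}
The numbers $K_O(x)$ and $K_I(x)$ lie in $[H(x),H(x)^{n-1}]$, and their product
is $H(x)^n$. Hence $H(f)\le H$ implies $K_*(f)\le\frac12(H+H^{n-1})$. The upper
bounds follow from Theorem \ref{thmA} and the estimate
$\Theta(L)\le\frac{\pi^2}4L$.

For the lower bound let $H=C_nM^n$ with $M\ge2$, and let $L=M^{n-1}$. Let
$\Omega$ be $\R^n_+$ with the axis removed. The shear $f_L$ is bilipschitz on
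$\R^n$ and smooth in $\Omega$. By Lemma \ref{split}, its derivative on $\Omega$
lies in a compact subset of $\mathcal O^{rc}$, where
$$
\mathcal O=\{A:\ \det A>0,\ \|A\|\,\|A^{-1}\|<H,\ \|A\|<R\}
$$
and $R$ is large. On each Whitney cube of $\Omega$, approximate $f_L$ by a
countably piecewise affine map with the same boundary values and a uniformly
close derivative, and apply the theorem just quoted. We obtain a Lipschitz map
$f:\R^n\to\R^n$ with
$$
f'\in\mathcal O\ \text{ a.e. in }\Omega,\qquad
|f(x)-f_L(x)|\le\min\{1,\operatorname{dist}(x,\R^n\setminus\Omega)\}.
$$

This map is quasiregular, so it is open, discrete and sense-preserving by
Reshetnyak's theorem \cite{ri}. It is also proper and of degree one, and hence
it is a homeomorphism. Thus $f$ is quasiconformal, $H(f)\le H$, and $f$ is the
identity outside $\R^n_+$. Since $f(e_n)=f_L(e_n)$,
$$
\rho(e_n,f(e_n))=\frac\pi2\Big(L-\frac1L\Big)\ge L=(H/C_n)^{(n-1)/n}.
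$$
This proves the lower bound. \qed
\end{subsec}

\begin{problem}
The exact value of $D_n(K)$ for a fixed $n\ge3$ remains unknown. Is it attained
by a rotationally symmetric map? What is the true order of the error term in
Theorem \ref{thmB}?
\end{problem}

\end{document}
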